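\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fps}{f_{\mathcal{PS}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sig}{Sig}
\DeclareMathOperator{\BOX}{Box}

\begin{document}
\begin{center}
{\LARGE\bf On the size of the Hausdorff volume in sub-Riemannian geometry, and a polynomial Ball-Box theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the order of magnitude of the Hausdorff volume of a generic sub-Riemannian manifold of arbitrary dimension. If the distribution has fixed rank, maximal growth and Hausdorff dimension $Q$, the density of Popp's volume with respect to the spherical Hausdorff measure is $Q^{-Q/2}(\log Q)^{O(Q)}$ at every point. To leading order in the exponent, the two volumes are therefore related by a constant that depends only on the growth vector, as Montgomery suggested, and it is the Riemannian constant of dimension $Q$. We then prove that the Ball-Box theorem holds at every point of every sub-Riemannian manifold, regular or not, with constant $O(ns^3\log 2s)$, where $n$ is the dimension and $s$ the step. The classical construction gives a constant at least exponential in $s$. We give applications to the growth of nilpotent groups and to the metric entropy of path signatures.
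\end{abstract}

\section{Introduction}

Let $M$ be a manifold of dimension $n$ with smooth vector fields $X_1,\dots,X_k$ satisfying the H\"ormander condition. For $u\in\R^k$ put $X_u=\sum u_iX_i$. The sub-Riemannian distance $d(q_0,q_1)$ is the infimum of $\int|u(t)|\,dt$ over the solutions of $\dot q=X_{u(t)}(q)$ that join $q_0$ to $q_1$. Closed balls are denoted by $B(q,r)$.

Let $\Delta^j_q$ be the span at $q$ of the brackets of length at most $j$. The structure is \emph{regular} if the numbers $k_j=\dim\Delta^j_q/\Delta^{j-1}_q$ are independent of $q$. In that case we work locally with an orthonormal frame, so that $k=k_1$ is the rank. The last index $s$ with $k_s\neq0$ is the step, and the Hausdorff dimension is $Q=\sum jk_j$ \cite{Mit}. A regular structure has \emph{maximal growth} if, for every $j<s$, $k_j$ is the dimension of the part of degree $j$ of the free Lie algebra on $k$ generators. A generic distribution of rank $k\ge2$ has this property on an open dense set \cite{VG}.

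A regular structure carries two canonical measures: Popp's volume $\mathcal P$, built from the brackets, and the spherical Hausdorff measure $\mathcal S^Q$, built from the distance. Montgomery \cite{Mon} asked whether Popp and Hausdorff measures agree up to a constant, possibly depending on the growth vector. Agrachev, Barilari and Boscain \cite[Theorem 1]{ABB} proved that
\begin{equation}\label{eq:abb}
d\mathcal P=\fps\,d\mathcal S^Q,\qquad \fps(q)=2^{-Q}\vol(\widehat B_q),
\end{equation}
where $\vol(\widehat B_q)$ is the Popp volume of the unit ball of the nilpotent approximation at $q$. They computed this volume in corank $1$ and found that it can vary with $q$. The case of step $2$ and corank $2$ was treated in \cite{BBG,BG}.

These computations need all the minimizing geodesics, which are out of reach for a generic structure of high dimension. This leaves the following question.
\begin{description}
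\item[Q1] How large is $\fps$ for a generic structure, and how much of it does the growth vector determine?
\end{description}

\begin{theorem}\label{t:generic}
For every $k\ge2$ there is a constant $C_k$ such that, at every point of every regular sub-Riemannian manifold of rank $k$ with maximal growth,
\[
\frac{1}{C_k\,\sqrt Q\,\log Q}\ \le\ \fps^{\,1/Q}\ \le\ \frac{C_k\,(\log Q)^3}{\sqrt Q}.
\]
In particular $\log \fps=-\tfrac12Q\log Q+O_k(Q\log\log Q)$ as the dimension tends to infinity.
\end{theorem}

Thus, for generic structures, Montgomery's question has a positive answer to leading order in the exponent. On a Riemannian manifold of dimension $Q$, the $Q$-th root of the density is also of order $Q^{-1/2}$. There this comes from the volume of the Euclidean ball. Here $n$ is only of order $Q/\log Q$, and the same exponent has a different source: the iterated integrals of a curve of finite length can be recovered very accurately from few numbers.

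The general tool for estimating balls is the Ball-Box theorem, the quantitative form of the Chow--Rashevskii theorem \cite{NSW,Bel,Gro}. Versions that are uniform in the point or in the structure are given in \cite{Jea,Str}; see also \cite{EGS} for nilpotent groups. The classical proof realizes a bracket of length $j$ by $3\cdot2^{j-1}-2$ arcs and then corrects the errors in the higher layers. Its constant is at least exponential in the step.
\begin{description}
\item[Q2] Is an exponential loss in the Ball-Box theorem necessary?
\end{description}
It is not, even at singular points. We use exponential boxes, as in \cite{NSW}. Let $K_j$ be the convex hull of the fields $[X_{u_1},[X_{u_2},\dots,X_{u_j}]]$ with $u_i\in\R^k$, $|u_i|\le1$. Set
\[
\BOX(q,\rho)=\{e^{Y}(q):\ Y\in\rho K_1+\rho^2K_2+\dots+\rho^sK_s\},
\]
where $e^Y$ is the time-one flow of $Y$. In the next statement the fields need not be independent, and $|\cdot|$ may be any norm on $\R^k$.

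\begin{theorem}\label{t:box}
There is an absolute constant $C$ with the following property. Assume that $\Delta_q^s=T_qM$, and put $A=C\,n\,s^3\log(2s)$. Then for all sufficiently small $r>0$,
\begin{equation}\label{eq:box}
\BOX(q,r/A)\subset B(q,r)\subset\BOX(q,3r).
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] For a left-invariant structure on a nilpotent Lie group of step $s$, \eqref{eq:box} holds for all $r>0$.
\item[(ii)] Let $q=0\in\R^n$. Suppose that the fields $X_u$, $|u|\le1$, extend holomorphically to the unit ball of $\mathbb C^n$ with norm at most $1$. Suppose also that, at each real point $|x|\le1/4$, the convex hull of the values of $K_1\cup\dots\cup K_s$ contains the Euclidean ball of radius $\sigma\in(0,1]$. Then the first inclusion holds for all $r\le\sigma^{1/s}/(s^2A)$.
\end{itemize}
\end{theorem}

Polynomial dependence on both parameters is necessary. For even $n$ and $s\ge\log n$, the best constant is at least $cs\sqrt n$ for the Euclidean norm, and at least $csn$ for the $\ell^1$ norm (Remark \ref{r:sharp}). So the linear dependence on $n$ is optimal for the theorem as stated. We do not determine the best power of $n$ for the Euclidean norm alone, the best power of $s$, or the exact power of the logarithm in Theorem \ref{t:generic}.

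Theorem \ref{t:box} bounds the density without any genericity assumption.

\begin{corollary}\label{c:all}
There is an absolute constant $c>0$ such that $c\,n^{-6}\le \fps^{\,1/Q}\le3$ on every regular sub-Riemannian manifold of dimension $n$.
\end{corollary}

By Pansu's theorem \cite{Pan}, volumes of nilpotent balls are also the leading coefficients of growth functions.

\begin{corollary}\label{c:growth}
Let $\Gamma$ be a finitely generated nilpotent group with growth of degree $Q\ge2$, and let $B_r$ be its balls for any finite symmetric generating set. Then $\lim_{r\to\infty}|B_r|/r^Q\ge Q^{-CQ}$, with $C$ absolute.
\end{corollary}

The group $\mathbb Z^Q$, where the limit is $2^Q/Q!$, shows that this is sharp up to the value of $C$. It should be compared with the constant $2^{-Q^2}$ of Lyons, Mann, Tessera and Tointon \cite{LMTT}, which holds at every radius.

Finally, the proof of Theorem \ref{t:generic} determines the metric entropy of signatures, which are defined in Section \ref{s:sig}.

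\begin{corollary}\label{c:entropy}
Fix $k\ge2$. Let $\mathcal N(\eps)$ be the least number of sets of $\ell^1$-diameter at most $\eps$ that cover the signatures of all paths in $\R^k$ of $\ell^1$-length at most $1$. Then, as $\eps\to0$,
\[
\log\log \mathcal N(\eps)=\sqrt{2\log k\,\log(1/\eps)}+O\big(\log\log(1/\eps)\big).
\]
\end{corollary}

No information on geodesics is used. Several ingredients are borrowed. Approximating a signature by local truncated signatures is the basic device of rough path theory \cite{Lyo}; here the truncation order varies with the scale. The lower bound in Theorem \ref{t:generic} uses the sparsification theorem of Batson, Spielman and Srivastava \cite{BSS}. The proof of Theorem \ref{t:box} uses Carath\'eodory's theorem, as in cubature on Wiener space \cite{LV}, and successive corrections, as in Newton's method and the Solovay--Kitaev algorithm \cite{DN}. Its main point is a Lie algebra norm with a subexponential weight of Beurling type, in which the corrections converge without loss.

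Section \ref{s:basic} fixes the notation. Theorem \ref{t:generic} is proved in Section \ref{s:generic}, and Theorem \ref{t:box} in Section \ref{s:box}. Section \ref{s:cor} contains the proofs of the corollaries and the examples.

\section{Basic definitions}\label{s:basic}

\subsection{The nilpotent approximation and the two volumes}

At a point $q$ of a regular structure put $V_j=\Delta_q^j/\Delta_q^{j-1}$. Then $\g=V_1\oplus\dots\oplus V_s$ is a graded Lie algebra generated by $V_1$. The nilpotent approximation is its simply connected group $G$, with the left-invariant structure given by $X_1,\dots,X_k\in V_1$. In any graded algebra, the dilation $\delta_t$ multiplies the part of degree $j$ by $t^j$.

For a word $I=(i_1,\dots,i_j)$ let $X_I=[X_{i_1},[\dots,X_{i_j}]]\in V_j$. The bracket map $V_1^{\otimes j}\to V_j$ is onto, and we give $V_j$ the quotient Euclidean norm. Brackets of unit vectors of $V_1$ then have norm at most $1$, and
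\begin{equation}\label{eq:frame}
\sum_{|I|=j}\langle X_I,v\rangle^2=|v|^2,\qquad v\in V_j.
\end{equation}
We declare the layers orthogonal. The resulting Lebesgue measure, denoted by $\vol$, is Popp's volume of $G$ in exponential coordinates \cite{Mon,BR}. The measure $\mathcal S^Q$ is normalized as in \cite{ABB}, with the gauge $(\mathrm{diam})^Q$. It enters only through \eqref{eq:abb}.

\begin{lemma}\label{l:basis}
There is a basis of $\g$ consisting of brackets $X_I$ whose determinant is at least $k^{-Q/2}$ in absolute value.
\end{lemma}
\begin{proof}
By \eqref{eq:frame}, for every proper subspace of $V_j$ some $X_I$ lies at distance at least $k^{-j/2}$ from it. Choose $k_j$ brackets one after another in this way, for each $j$.
\end{proof}

For $k\ge2$, Witt's formula \cite{Reu} shows that the part of degree $j$ of the free Lie algebra has dimension between $k^j/(2j)$ and $k^j/j$. Hence, for maximal growth,
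\begin{equation}\label{eq:witt}
C_k^{-1}k^s\le Q\le sn\le C_kk^s .
\end{equation}
Here and below $C_k$ depends only on $k$ and may change from line to line.

\subsection{Signatures}\label{s:sig}

Let $E$ be a finite-dimensional normed space, and let $w\in L^1([0,1],E)$ be a control of length $\ell=\int|w|$. Its \emph{signature} is the tensor series
\[
\Sig(w)=1+\sum_{j\ge1}\int_{t_1<\dots<t_j}w(t_1)\otimes\dots\otimes w(t_j)\,dt .
\]
We use the following classical facts \cite{Che,Reu}.
\begin{itemize}
\item Concatenation of controls corresponds to multiplication of signatures.
\item The series $\log\Sig(w)$ is a Lie series.
\item If $E$ is mapped linearly to a nilpotent Lie algebra, the solution of $\dot g=g\,w$, $g(0)=1$, ends at the exponential of the image of $\log\Sig(w)$.
\item The Dynkin map $v_1\otimes\dots\otimes v_j\mapsto\frac1j[v_1,[\dots,v_j]]$ fixes Lie elements.
\end{itemize}

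\begin{lemma}\label{l:log}
The term of degree $j$ of $\log\Sig(w)$ is a linear combination of brackets $[v_1,[\dots,v_j]]$ of unit vectors of $E$, whose coefficients have absolute sum at most $2^{j-1}\ell^j/j$.
\end{lemma}
\begin{proof}
The term of degree $i$ of $\Sig(w)$ has projective tensor norm at most $\ell^i/i!$. Expanding the logarithm gives, in degree $j$, one product for each of the $2^{j-1}$ compositions of $j$. Each product has norm at most $\ell^j$ and a coefficient of modulus at most $1$. Now apply the Dynkin map.
\end{proof}

For $E=\R^k$ we write $\xi_1,\dots,\xi_k$ for the standard basis and $\xi_I$ for tensor monomials. The $\ell^1$ norm of the coefficients, denoted by $\|\cdot\|_1$, is submultiplicative.

\section{Proof of Theorem \ref{t:generic}: the density of a generic structure}\label{s:generic}

Let $\widehat B$ be the unit ball of $G$, and assume $k\ge2$. By \eqref{eq:abb} and \eqref{eq:witt}, we must prove that for maximal growth
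\begin{equation}\label{eq:goal}
C_k^{-1}s^{-1}k^{-s/2}\le\vol(\widehat B)^{1/Q}\le C_ks^3k^{-s/2}.
\end{equation}

\subsection{The upper bound: covering the signatures}

Let $\mathcal U$ be the set of controls $u:[0,1]\to\R^k$ with $\sum_i|u_i(t)|\le1$ almost everywhere, and put $\Sigma=\Sig(\mathcal U)$.

\begin{lemma}\label{l:cover}
For every integer $b\ge1$, the set $\Sigma$ is covered by at most $k^{6b^3k^b}$ sets of diameter at most $4^{b+1}k^{-b(b-1)/2}$.
\end{lemma}
\begin{proof}
For $0\le i\le b$, cut $[0,1]$ into $k^{b-i}$ equal intervals, called the intervals of generation $i$. For $u\in\mathcal U$ and such an interval $J$, let $S_J(u)\in\Sigma$ be the signature of $u\circ\phi_J$, where $\phi_J:[0,1]\to J$ is the increasing affine bijection. If $J_1,\dots,J_k$ are the intervals of the previous generation inside $J$, in their natural order, then
\begin{equation}\label{eq:chen}
S_J(u)=\delta_{1/k}S_{J_1}(u)\cdots\delta_{1/k}S_{J_k}(u).
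\end{equation}
Each factor has norm at most $e^{1/k}$.

For every $i<b$ and every $J$ of generation $i$, record the coefficients of $S_J(u)$ of degrees $1,\dots,i$. This gives at most $\sum_{i<b}2k^ik^{b-i}=2bk^b$ numbers in $[-1,1]$. Put $\eta=k^{-b(b-1)/2}$ and cut $[-1,1]$ into $4k^b/\eta\le k^{3b^2}$ equal cells. Call two controls equivalent if corresponding recorded numbers lie in the same cell. There are at most $k^{6b^3k^b}$ classes.

Let $u,u'$ be equivalent, and let $\eps_i$ be the maximum of $\|S_J(u)-S_J(u')\|_1$ over generation $i$. For $J$ of generation $i<b$, this difference has no constant term, and its part of degree at most $i$ has norm at most $\eta$. Hence
\[
\|\delta_{1/k}(S_J(u)-S_J(u'))\|_1\le k^{-1}\eta+k^{-i-1}\eps_i .
\]
Changing the factors of \eqref{eq:chen} one at a time gives
\[
\eps_{i+1}\le e\,(\eta+k^{-i}\eps_i).
\]
We have $\eps_0\le2(e-1)\le4$, and $\eta\le k^{-i(i+1)/2}$ for $i<b$. By induction, $\eps_i\le4^{i+1}k^{-i(i-1)/2}$. The case $i=b$ is the assertion.
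\end{proof}

Every point of the ball of radius $1/(2\sqrt k)$ in $G$ is the endpoint of some $u\in\mathcal U$. In exponential coordinates this endpoint is
\[
\pi\Big(\sum_{p=1}^s\frac{(-1)^{p-1}}p(\Sig(u)-1)^p\Big),\qquad \pi(\xi_I)=X_I/|I|,
\]
where $X_I=0$ for $|I|>s$. The map $\pi$ has norm at most $1$, and $\|\Sig(u)-1\|_1<2$. So the endpoint is a $2^s$-Lipschitz function of the signature, and
\begin{equation}\label{eq:volcover}
\vol(\widehat B)\le(2\sqrt k)^Q\,\mathcal N(\eps)\,(2^{s+1}\eps)^n\qquad\text{for all }\eps>0.
\end{equation}

Assume maximal growth. If $s$ is bounded in terms of $k$, Lemma \ref{l:cover} with $b=1$ gives the upper bound in \eqref{eq:goal}. For large $s$ take $b=\lfloor s-3\log_ks\rfloor$. Then
\[
b^3k^b\le k^s\le C_kQ,\qquad b(b-1)\ge s(s-6\log_ks-4)\ge0 .
\]
Since $Q\le sn\le C_kQ$, Lemma \ref{l:cover} and \eqref{eq:volcover} give
\[
\vol(\widehat B)\le C_k^Q\,k^{-nb(b-1)/2}\le\big(C_k\,s^3k^{-s/2}\big)^Q .
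\]

\subsection{A short tree}

For the lower bound we construct a short curve along which the endpoint map has a large Jacobian. The curve will be a tour of a tree.

We use the following form of \cite[Theorem 3.1]{BSS}, with the parameter $d=4$. Given finitely many vectors $v_\alpha$ in a space of dimension $N$, there are weights $\omega_\alpha\ge0$, at most $4N$ of them nonzero, such that
\begin{equation}\label{eq:bss}
\sum\lambda(v_\alpha)^2\le\sum\omega_\alpha\lambda(v_\alpha)^2\le9\sum\lambda(v_\alpha)^2\quad\text{for every linear form }\lambda .
\end{equation}

Let $T_i$ be the tensor algebra of $\R^k$ truncated above degree $i$. Its dimension is at most $2k^i$. Put $\xi_0=0$, and for $\alpha\in\{0,1,\dots,k\}^i$ set
\[
g_\alpha=\exp(k^{-1}\xi_{\alpha_1})\exp(k^{-2}\xi_{\alpha_2})\cdots\exp(k^{-i}\xi_{\alpha_i}).
\]
We also write $g_\alpha$ for the element of $G$ obtained by replacing $\xi_a$ with $X_a$.

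\begin{lemma}\label{l:tree}
Put $c_i=(6k)^{-i}k^{-i(i+1)/2}$. There are sets $\mathcal T_i\subset\{0,\dots,k\}^i$, $i\ge0$, with the following properties.
\begin{itemize}
\item[(i)] $|\mathcal T_i|\le8k^i$, and for $i\ge1$ each word of $\mathcal T_i$ extends a word of $\mathcal T_{i-1}$.
\item[(ii)] For each $I\in\{1,\dots,k\}^i$ there are numbers $\psi_I(\alpha)$ such that
\[
\xi_I=\sum_{\alpha\in\mathcal T_i}\psi_I(\alpha)g_\alpha\ \text{ in }T_i,\qquad\sum_\alpha|\psi_I(\alpha)|\le1/c_i .
\]
\end{itemize}
\end{lemma}
\begin{proof}
We construct probability measures $\nu_i$, whose supports $\mathcal T_i$ satisfy (i), such that
\begin{equation}\label{eq:design}
\int\lambda(g_\alpha)^2\,d\nu_i(\alpha)\ge c_i^2\sum_{|I|=i}\lambda(\xi_I)^2\qquad\text{for all }\lambda\in T_i^* .
\end{equation}
The case $i=0$ is trivial. Given $\nu_{i-1}$, let $\nu'$ be its product with the uniform probability on $\{0,\dots,k\}$. For $\lambda\in T_i^*$ and $1\le a\le k$, the formula
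\[
\lambda_a(g)=\lambda\big(g\,(\exp(k^{-i}\xi_a)-1)\big)
\]
defines a linear form on $T_{i-1}$. It satisfies $\lambda_a(\xi_I)=k^{-i}\lambda(\xi_I\xi_a)$ for $|I|=i-1$. By the inductive hypothesis,
\[
c_{i-1}^2k^{-2i}\sum_{|I|=i}\lambda(\xi_I)^2
\le\sum_{a=1}^k\int\big(\lambda(g_{\alpha a})-\lambda(g_{\alpha0})\big)^2d\nu_{i-1}
\le2k(k+1)\int\lambda(g_\alpha)^2\,d\nu' .
\]
Apply \eqref{eq:bss} to the vectors $\sqrt{\nu'(\alpha)}\,g_\alpha\in T_i$. The measure $\omega\nu'$ has at most $8k^i$ atoms. Its mass lies between $1$ and $9$, as one sees by taking for $\lambda$ the constant term. Let $\nu_i$ be its normalization. Then \eqref{eq:design} holds, because $18k(k+1)\le(6k)^2$.

By \eqref{eq:design}, the functional sending the function $\alpha\mapsto\lambda(g_\alpha)$ to $\lambda(\xi_I)$ is well defined on a subspace of $L^2(\nu_i)$, and has norm at most $1/c_i$. Represent it by $\varphi_I\in L^2(\nu_i)$ with the same norm. The numbers $\psi_I(\alpha)=\varphi_I(\alpha)\nu_i(\alpha)$ satisfy (ii).
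\end{proof}

\subsection{The lower bound}

Let $|I|=j-1$. Substituting $\ad X_a$ for $\xi_a$ in Lemma \ref{l:tree}(ii) gives
\[
\sum_{\alpha\in\mathcal T_{j-1}}\psi_I(\alpha)\Ad_{g_\alpha}X_a\equiv X_{Ia}\pmod{V_{j+1}\oplus\dots\oplus V_s}.
\]
Write this for each of the $n$ brackets of Lemma \ref{l:basis}. By triangularity, the $n$ left-hand sides have the same determinant as these brackets. Expanding it multilinearly, we find words $\alpha^1,\dots,\alpha^n\in\mathcal T_0\cup\dots\cup\mathcal T_{s-1}$ and indices $a_1,\dots,a_n$ such that, with $g_l=g_{\alpha^l}$,
\begin{equation}\label{eq:det}
|\det(\Ad_{g_l}X_{a_l})_{l}|\ge k^{-Q/2}\prod_jc_{j-1}^{k_j}\ge(6k)^{-Q}k^{-\frac12\sum j^2k_j}\ge(6k)^{-Q}k^{-sQ/2}.
\end{equation}

The words of $\mathcal T_0\cup\dots\cup\mathcal T_{s-1}$ form a rooted tree. An edge leading to $\mathcal T_i$ corresponds in $G$ to a horizontal segment of length at most $k^{-i}$. The total length is therefore at most $8s$. Order the $\alpha^l$ along a depth-first tour, which crosses each edge twice, and define
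\[
\Phi(t)=\log\prod_{l=1}^ng_l\exp(t_lX_{a_l})g_l^{-1},\qquad t\in[-1/n,1/n]^n .
\]
The point $\exp\Phi(t)$ is reached by the control of the tour with $n$ short segments inserted. So it lies in the ball of radius $16s+1\le17s$.

The $V_j$-component of $\Phi$ is a polynomial of degree at most $j$. Hence the Jacobian determinant $J$ of $\Phi$ has degree less than $Q$, and $|J(0)|$ is the left-hand side of \eqref{eq:det}. By B\'ezout's theorem, each point has at most $s^n$ preimages at which $J\ne0$.

Expansion in Legendre polynomials gives $|p(0)|\le Q^2\int_{-1}^1|p|$ for every polynomial $p$ of degree less than $Q$. We apply this in each variable and use the area formula:
\begin{equation}\label{eq:lower}
(17s)^Q\vol(\widehat B)\ge s^{-n}\int_{[-1/n,1/n]^n}|J|\ge(nsQ^2)^{-n}(6k)^{-Q}k^{-sQ/2}.
\end{equation}
For maximal growth, \eqref{eq:witt} gives $n\log(nsQ^2)\le C_kQ$. This proves the lower bound in \eqref{eq:goal}, and Theorem \ref{t:generic}. \qed

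\section{Proof of Theorem \ref{t:box}: the polynomial Ball-Box theorem}\label{s:box}

\subsection{A weighted norm on the free nilpotent algebra}

Fix a norm $|\cdot|$ on $\R^k$ and an integer $m\ge1$. Let $\f=\f_1\oplus\dots\oplus\f_m$ be the free nilpotent Lie algebra of step $m$ on $\f_1=\R^k$, and let $F$ be its simply connected group. In this section $\f_j$ carries the norm $|\cdot|$ whose unit ball is the convex hull of the brackets $[u_1,[\dots,u_j]]$ with $|u_i|\le1$. For $v=\sum v_j\in\f$ put
\[
\rho(v)=\max_j|v_j|^{1/j}.
\]

For $g\in F$, let $|g|$ be the infimum of $\sum|u_i|$ over the factorizations $g=e^{u_1}\cdots e^{u_l}$ with $u_i\in\R^k$. By the Chow--Rashevskii theorem this function is finite and continuous. It is subadditive and symmetric, and $|\delta_tg|=|t||g|$ for all real $t$. Its sublevel sets are compact by Lemma \ref{l:log}.

Put $R=25m^2$, and consider the compact symmetric convex set
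\[
\mathcal K=\operatorname{conv}\big\{e^{-\sqrt{|g|}}\Ad_gu:\ |g|\le R,\ u\in\R^k,\ |u|\le1\big\}.
\]
Since $\Ad_gu$ is polynomial in $g$, the span of $\mathcal K$ is the span of all the vectors $\Ad_gu$. This is an ideal containing $\f_1$, so it equals $\f$. Let $\|\cdot\|$ be the norm with unit ball $\mathcal K$.

\begin{lemma}\label{l:norm}
For all $g\in F$, $u\in\R^k$ and $v,w\in\f$:
\begin{itemize}
\item[(i)] $\|\Ad_gu\|\le e^{\sqrt{|g|}}|u|$;
\item[(ii)] $\|[v,w]\|\le3m\|v\|\|w\|$;
\item[(iii)] $\|\delta_{1/2}v\|\le\frac12\|v\|$ and $\|\delta_2v\|\le2^{4m}\|v\|$;
\item[(iv)] $|v_j|\le R^{j-1}\|v\|$ and $\|v\|\le\sum_j(3m)^{j-1}|v_j|$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $p$ be a vector-valued polynomial of degree at most $m$, with $\|p\|\le1$ on $[-1,1]$. The inequalities of Chebyshev and Bernstein, applied after composition with linear forms, give
\[
\|p(T)\|\le(2T)^m\quad(T\ge1),\qquad\|p'(0)\|\le m .
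\]

(i) We may assume $|u|=1$ and $|g|=\tau^2m^2$ with $\tau>5$. Write $g=\delta_{\tau^2}g_0$, so that $|g_0|=m^2$. The polynomial $p(t)=\Ad_{\delta_tg_0}u$ has norm at most $e^m$ on $[-1,1]$. Since $2e\tau^2\le e^\tau$ for $\tau\ge5$,
\[
\|\Ad_gu\|=\|p(\tau^2)\|\le(2e\tau^2)^m\le e^{\tau m}=e^{\sqrt{|g|}} .
\]

(ii) By bilinearity and antisymmetry, it suffices to bound $[\Ad_gu,\Ad_hu']$ by $3m\,e^{\sqrt{|g|}+\sqrt{|h|}}$ when $|u|,|u'|\le1$ and $|g|\le|h|$. This bracket is $p'(0)$ for the polynomial
\[
p(t)=\Ad_{ge^{tu}g^{-1}h}\,u' .
\]
For $|t|\le1$, the assumption $|g|\le|h|$ gives
\[
|ge^{tu}g^{-1}h|\le2|g|+|h|+1\le\big(\sqrt{|g|}+\sqrt{|h|}+1\big)^2 .
\]
The bound follows from (i) and Bernstein's inequality. This step is the reason for the square root in the weight.

(iii) Use the identity $\delta_t\Ad_gu=t\Ad_{\delta_tg}u$ and (i). For $t=2$ and $|g|\le R$, the norm bound increases by a factor of at most $2e^{5(\sqrt2-1)m}\le2^{4m}$.

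(iv) If $g=e^{u_1}\cdots e^{u_l}$, then $\Ad_g=e^{\ad u_1}\cdots e^{\ad u_l}$. Expanding, we get $|(\Ad_gu)_j|\le|g|^{j-1}|u|$, which gives the first inequality. The second follows from (ii) and $\|u\|\le|u|$.
\end{proof}

By (ii), the norm $N(v)=3m\|v\|$ satisfies $N([v,w])\le N(v)N(w)$. Apply Lemma \ref{l:log} with $E=(\f,N)$ to a piecewise constant control. If $\sum N(w_i)\le\ell\le1/4$, it gives
\begin{equation}\label{eq:bch}
N\Big(\log(e^{w_1}\cdots e^{w_l})-\sum w_i\Big)\le\sum_{j\ge2}\frac{2^{j-1}\ell^j}j\le2\ell^2 .
\end{equation}

\subsection{Factorization modulo a subspace}

We say that a control $w:[0,1]\to\f$ has \emph{size at most $r$} if $\int|w_j|\le r^j$ for every $j$. Its \emph{product} is the endpoint of $\dot g=g\,w$, $g(0)=1$, in $F$. The constant in the next proposition involves the codimension of $\h$, and not the dimension of $\f$.

\begin{proposition}\label{p:factor}
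Let $n\ge1$, and let $\h\subset\f$ be a linear subspace of codimension at most $n$. For every $v\in\f$ there is a control $w$ with product $e^v$, with values in $\h$ on $[0,1/2]$ and in $\R^k$ on $(1/2,1]$, and of size at most $L\rho(v)$. Here $L=C_0\,n\,m^3\log(2m)\ge1$, and $C_0$ is absolute.
\end{proposition}
\begin{proof}
\emph{Step 1: one correction.} Suppose that $N(v)\le1/64$. Carath\'eodory's theorem, applied to the image of $\mathcal K$ in $\f/\h$, gives
\[
v=h+\sum_{i=0}^nt_i\Ad_{g_i}u_i,\qquad h\in\h,\quad|g_i|\le R,\quad|u_i|\le1,\quad\sum|t_i|e^{\sqrt{|g_i|}}\le\|v\| .
\]
In particular $N(h)\le2N(v)$. Put $\gamma=\prod_ig_ie^{t_iu_i}g_i^{-1}$. Then
\[
|\gamma|\le2R(n+1)+1\le101nm^2 .
\]
Define $v'$ by $e^v=e^he^{v'}\gamma$. The element $e^{v'}=e^{-h}e^v\gamma^{-1}$ is a product of exponentials of vectors whose sum is zero and whose total $N$-norm is at most $4N(v)$. By \eqref{eq:bch},
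\[
32N(v')\le(32N(v))^2,\qquad\text{and hence}\qquad N(v')\le N(v)/2 .
\]

\emph{Step 2: halving the scale.} Perform Step 1 $p=\lceil\log_2(4m+1)\rceil$ times. The final remainder $v''$ satisfies $32N(v'')\le2^{-2^p}\le2^{-4m-1}$. By Lemma \ref{l:norm}(iii), $v^{(1)}=\delta_2v''$ again satisfies $N(v^{(1)})\le1/64$. We have obtained
\[
e^v=e^{h_1}\cdots e^{h_p}\,\delta_{1/2}(e^{v^{(1)}})\,\gamma_1,\qquad h_i\in\h,\quad\sum N(h_i)\le\tfrac1{16},\quad|\gamma_1|\le101pnm^2 .
\]

\emph{Step 3: iteration.} Apply Step 2 to $v^{(1)}$ and the subspace $\delta_2\h$, and substitute the result. Then do the same with $v^{(2)}$ and $\delta_4\h$, and so on. Both bounds are halved at each stage by the dilation. The remainders $\delta_{2^{-l}}(e^{v^{(l)}})$ tend to $1$. Stop when the remainder has $|\cdot|<1$, and absorb it into the last factor. This gives a finite factorization
\[
e^v=\Big(\prod_ie^{h_i}\Big)\gamma,\qquad h_i\in\h,\quad\sum\|h_i\|\le1,\quad|\gamma|<203pnm^2 .
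\]
By Lemma \ref{l:norm}(iv), $\sum_i|(h_i)_j|\le R^{j-1}$. So the factorization defines a control of the required form, of size at most $204pnm^2$.

\emph{Step 4: rescaling.} If $\rho(v)=1/(200m)$, Lemma \ref{l:norm}(iv) gives $N(v)\le\sum_{j\ge1}(3/200)^j\le1/64$. Every $v\ne0$ is reduced to this case by dilating $v$ and $\h$. The proposition follows with any $L\ge200m\cdot204pnm^2$.
\end{proof}

\subsection{The nilpotent case}

For $v\in\f$ let $X_v$ be the vector field obtained by replacing each generator $u$ with $X_u$ in the homogeneous components of $v$. Then $\BOX(q,\rho)$ is the set of points $e^{X_v}(q)$ with $v\in\f_1\oplus\dots\oplus\f_s$ and $\rho(v)\le\rho$.

In case (i) of Theorem \ref{t:box}, take $m=s$. Then $v\mapsto X_v$ is a Lie algebra homomorphism, and its kernel $\h$ has codimension $n$. Proposition \ref{p:factor} gives $d(q,e^{X_v}(q))\le L\rho(v)$, which is the first inclusion. By Lemma \ref{l:log}, a horizontal curve of length $\ell$ starting at $q$ ends in $\BOX(q,2\ell)$. This gives the second.

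\subsection{Extension to arbitrary vector fields}

From now on $m=2s$. Choose coordinates centered at $q$ that cover the unit ball. For a control $w$ with values in $\f$, let $x\cdot w$ be the endpoint of $\dot y=X_{w(t)}(y)$, $y(0)=x$.

\begin{lemma}\label{l:flow}
There is $D\ge8$ such that the following holds for $|x|\le1/4$ and $0<r\le1/D$.
\begin{itemize}
\item[(i)] If $w$ has size at most $r$, then $|x\cdot w-x|\le1/8$. If $w'$ also has size at most $r$, and has the same product, then $|x\cdot w-x\cdot w'|\le(Dr)^{2s}$.
\item[(ii)] If $v\in\f_1\oplus\dots\oplus\f_s$ and $\sum|v_j|\le r^s$, then $|e^{X_v}(x)-x-X_v(x)|\le(Dr)^{2s}$.
\end{itemize}
Under the hypotheses of Theorem \ref{t:box}(ii) one can take $D=16s$.
\end{lemma}
\begin{proof}
View the product of $w$ in the truncated tensor algebra. By the chronological series, the Taylor coefficient of order $j\le m$ of $z\mapsto x\cdot\delta_zw$ is obtained by applying the part of degree $j$ of this product, as a differential operator, to the coordinate functions at $x$. Therefore $x\cdot\delta_zw-x\cdot\delta_zw'$ vanishes to order at least $m+1$ at $z=0$.

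For controls of size at most $1$ and small $z$, the derivatives in $z$ up to order $m+1$ are uniformly bounded. Taylor's formula proves (i) for some $D$. Taylor's formula for a single flow proves (ii).

Now assume the analytic hypotheses, and put $D=8m=16s$. Apply Cauchy's estimates, shrinking the radius by $1/(2m)$ for each bracket. They give $|X_v|\le(4m)^{j-1}|v|$ on the complex ball of radius $1/2$, for $v\in\f_j$. For complex $|z|\le1/(Dr)$, the trajectory defining $x\cdot\delta_zw$ therefore has Euclidean length at most
\[
\sum_j(4m)^{j-1}(8m)^{-j}\le\frac1{4m}\le\frac18 .
\]
So $x\cdot\delta_zw-x\cdot\delta_zw'$ is holomorphic and bounded by $1$ on this disc. The Schwarz lemma gives (i). In the same way, $e^{zX_v}(x)-x-zX_v(x)$ is bounded by $1$ for $|z|\le(Dr)^{-s}$ and has a zero of order at least two at $0$. This gives (ii).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:box}]
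In the smooth case, choose the chart so small that the condition on convex hulls in (ii) holds for some $\sigma\in(0,1]$. Let $L$ be the constant of Proposition \ref{p:factor}, and put $\rho_0=\sigma^{1/s}/(2DL)^2$. For $\rho\le\rho_0$ we have $DL\rho\le1$ and
\begin{equation}\label{eq:small}
2(DL\rho)^{2s}\le\sigma(\rho/2)^s .
\end{equation}

Let $|x|\le1/4$ and $\rho(v)\le\rho\le\rho_0$. Apply Proposition \ref{p:factor} with
\[
\h=\{h\in\f:X_h(x)=0\},
\]
which has codimension $n$. The resulting trajectory stays at $x$ until time $1/2$, and is horizontal afterwards. Compare it with the constant control $v$, using Lemma \ref{l:flow}(i). Its endpoint $x'$ satisfies
\begin{equation}\label{eq:step}
d(x,x')\le L\rho,\qquad|x'-e^{X_v}(x)|\le(DL\rho)^{2s}.
\end{equation}

Next suppose that $|y-x|\le\sigma\rho^s$. Then $y-x=X_v(x)$ for some $v\in\f_1\oplus\dots\oplus\f_s$ with $\sum|v_j|\le\rho^s$. In particular $\rho(v)\le\rho$. By \eqref{eq:step}, Lemma \ref{l:flow}(ii) and \eqref{eq:small}, there is a point $x'$ with
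\begin{equation}\label{eq:improve}
d(x,x')\le L\rho,\qquad|y-x'|\le\sigma(\rho/2)^s .
\end{equation}

Now let $y\in\BOX(q,\rho)$ with $\rho\le\rho_0$, so that $|y|\le1/8$. By \eqref{eq:step} and \eqref{eq:small}, there is $x_1$ with $d(q,x_1)\le L\rho$ and $|y-x_1|\le\sigma(\rho/2)^s$. Apply \eqref{eq:improve} successively with $\rho/2,\rho/4,\dots$. The points $x_i$ so obtained remain in $\{|x|\le1/4\}$ and converge to $y$. Hence $d(q,y)\le2L\rho$.

Choose the absolute constant $C$ so that $A\ge32L$. The first inclusion then holds for $r\le A\rho_0$. If $D=16s$, we have $A\rho_0\ge\sigma^{1/s}/(s^2A)$, which proves (ii).

For the second inclusion, let $y\in B(q,r)$, and reach it by a control of length at most $1.1r$. By Lemmas \ref{l:log} and \ref{l:flow}(i), after dropping the components of degree greater than $s$,
\[
y=e^{X_v}(q)+O(r^{s+1}),\qquad v\in\f_1\oplus\dots\oplus\f_s,\quad\rho(v)\le2.2r .
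\]
The map $v\mapsto e^{X_v}(q)$ on $\f_1\oplus\dots\oplus\f_s$ is a submersion at $0$. So $y=e^{X_{v'}}(q)$ with $v'-v=O(r^{s+1})$. For small $r$ this gives $\rho(v')\le3r$.
\end{proof}

\section{Proofs of Corollaries \ref{c:all}--\ref{c:entropy} and sharpness}\label{s:cor}

\begin{proof}[Proof of Corollary \ref{c:all}]
Apply Theorem \ref{t:box}(i) to the nilpotent approximation. In each layer, $K_j$ contains the cross-polytope spanned by the brackets of Lemma \ref{l:basis}, and is contained in the Euclidean unit ball. Since $\prod k_j!\le n!$,
\begin{equation}\label{eq:boxvol}
A^{-Q}k^{-Q/2}/n!\le\vol(\widehat B)\le3^Q2^n .
\end{equation}
The claim follows from \eqref{eq:abb} and the inequalities $k,s\le n\le Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:growth}]
Dividing by the finite torsion subgroup does not increase the balls and does not change $Q$. So we may assume that $\Gamma$ is a lattice in a simply connected nilpotent Lie group, with lower central series $(G_j)$. Put $V_j=G_j/G_{j+1}$.

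By Pansu's theorem \cite{Pan,Bre}, the limit is the volume of the unit ball of the associated graded group. The unit ball of $V_1$ is the convex hull of the images of the generators. The volume is normalized so that the image of $\Gamma\cap G_j$ has covolume $1$ in each $V_j$.

This distance is the one given by the generators and the $\ell^1$ norm on controls. The brackets of $j$ generators are lattice vectors that span $V_j$, so $K_j$ has volume at least $1/k_j!$. By Theorem \ref{t:box}(i), the limit is at least $A^{-Q}/n!$. Finally, $s\le n\le Q$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:entropy}]
Put $\beta=\sqrt{2\log_k(1/\eps)}$. Lemma \ref{l:cover}, with $b=\beta+O(1)$, gives $\log\mathcal N(\eps)\le C_k\beta^3k^\beta$.

Conversely, compare \eqref{eq:volcover} with \eqref{eq:lower} in the free nilpotent group of step $s$. This gives $\mathcal N(\eps)\ge2^n$ whenever $\eps\le(C_ks)^{-s}k^{-s^2/2}$. The largest such $s$ is $\beta-O(\log\beta)$, and $n\ge k^s/(2s)$. Therefore $\log\log\mathcal N(\eps)=\beta\log k+O(\log\beta)$.
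\end{proof}

\begin{remark}\label{r:sharp}
On $\R^{2p}$ consider the fields
\[
\partial_{x_i},\qquad\frac{x_i^{s-1}}{(s-1)!}\,\partial_{y_i},\qquad i=1,\dots,p .
\]
The point with $x_i=0$ and $y_i=\rho^s/p$ for all $i$ belongs to $\BOX(0,\rho)$. If the $i$-th pair of controls has length $\ell_i$, then $|y_i|\le\ell_i^s/s!$. To reach this point we therefore need $\ell_i\ge(s/e)p^{-1/s}\rho$ for every $i$.

The total length is at least $(\sum\ell_i^2)^{1/2}$ for the Euclidean norm, and equals $\sum\ell_i$ for the $\ell^1$ norm. With $n=2p$ and $s\ge\log n$, every admissible constant in \eqref{eq:box} is thus at least $cs\sqrt n$ in the first case and $csn$ in the second.

A power of $n$ is needed even for generic distributions of rank $2$. The lower bound in \eqref{eq:boxvol} holds for any constant $A$ that is admissible in the nilpotent approximation. Together with Theorems \ref{t:generic} and \ref{t:box}, it shows that for maximal growth the best such constant lies between $C_k^{-1}\sqrt n\,(\log n)^{-3}$ and $C_k\,n(\log n)^4$.
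\end{remark}

\end{document}
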